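\documentclass{amsart}
\usepackage{amsmath,amstext,amsthm,amssymb}

\title{A converse to the Andrews-Gordon identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{abstract}
We find every symmetric set of residue classes whose partition generating
function is a sign-free multisum in base $q$, with any number of summations.
Only triple and quintuple products occur. We also show that every modular
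multisum of effective central charge less than one is a linear combination of
Virasoro minimal characters.
\end{abstract}

\maketitle

\section{Introduction}

Write $(A;q)_n=\prod_{i=0}^{n-1}(1-Aq^i)$, $(A,B;q)_n=(A;q)_n(B;q)_n$, and
$(q)_n=(q;q)_n$. The Rogers-Ramanujan identities
$$
\sum_{s\ge0}\frac{q^{s^2}}{(q)_s}=\frac1{(q,q^4;q^5)_\infty},\qquad
\sum_{s\ge0}\frac{q^{s^2+s}}{(q)_s}=\frac1{(q^2,q^3;q^5)_\infty}
$$
are the case $k=1$ of the Andrews-Gordon identities \cite{And}: for $0\le r\le k$,
\begin{equation}
\label{AG}
\sum_{s_1\ge\cdots\ge s_k\ge0}
\frac{q^{s_1^2+\cdots+s_k^2+s_{k-r+1}+\cdots+s_k}}
{(q)_{s_1-s_2}\cdots(q)_{s_{k-1}-s_k}(q)_{s_k}}
=\frac{(q^{k+1-r},q^{k+2+r},q^{2k+3};q^{2k+3})_\infty}{(q)_\infty}.
\end{equation}
To reach even moduli, Bressoud \cite{Bre} needed a second base,
\begin{equation}
\label{Bress}
\sum_{s_1\ge\cdots\ge s_k\ge0}
\frac{q^{s_1^2+\cdots+s_k^2+s_{k-r+1}+\cdots+s_k}}
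{(q)_{s_1-s_2}\cdots(q)_{s_{k-1}-s_k}(q^2;q^2)_{s_k}}
=\frac{(q^{k+1-r},q^{k+1+r},q^{2k+2};q^{2k+2})_\infty}{(q)_\infty}.
\end{equation}
Stanton \cite[Theorem 3.1]{Sta} changed the summand of \eqref{AG} and obtained
sums of products. For $j+r\le k$,
\begin{equation}
\label{Stanton}
\begin{aligned}
\sum_{s_1\ge\cdots\ge s_k\ge0}&
\frac{q^{s_1^2+\cdots+s_k^2-s_1-\cdots-s_j+s_{k-r+1}+\cdots+s_k}}
{(q)_{s_1-s_2}\cdots(q)_{s_{k-1}-s_k}(q)_{s_k}}
\prod_{i=2}^{j}(1+q^{s_{i-1}+s_i})\\
&=\sum_{s=0}^j\binom js
\frac{(q^{k+1-r+j-2s},q^{k+2+r-j+2s},q^{2k+3};q^{2k+3})_\infty}{(q)_\infty}.
\end{aligned}
\end{equation}
See \cite{DJ,DJJ} for later identities of this kind.

Each term on the right side of \eqref{Stanton} is a power of $q$ times a
character of a Virasoro minimal model,
\begin{equation}
\label{Vir}
\chi^{p,p'}_{r,s}=\frac1{\eta}\sum_{j\in\Z}
\left(q^{(2pp'j+p'r-ps)^2/4pp'}-q^{(2pp'j+p'r+ps)^2/4pp'}\right).
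\end{equation}
Here $\eta=q^{1/24}(q)_\infty$, $p$ and $p'$ are coprime, $0<r<p$, and $0<s<p'$.
Welsh \cite{Wel}, completing the work of many authors, wrote every character
\eqref{Vir} as a sign-free multisum in base $q$. When $p=2r$ or $p=3r$ the
character is a triple or a quintuple product, and a Rogers-Ramanujan type identity
results.

We prove the converse: these are the only symmetric product sides that such a
multisum can have. No bound is placed on the number of summations, the quadratic
form, or the modulus. The theorem is stated in \S2 and proved in \S6. It rests on
a growth estimate (\S3) and on a classification of the products that are cusp
forms of weight $1/2$ (\S5). In \S4 we treat sums of products such as
\eqref{Stanton}, and show that they too must be built from \eqref{Vir} whenever the
multisum grows exponentially more slowly than $1/(q)_\infty$.

\section{The motivating question}

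Lehmer \cite{Leh} and Alder \cite{Ald} showed that the Rogers-Ramanujan
identities have no analogue for minimal difference three or more. Nahm's problem
asks which of the sums
\begin{equation}
\label{Nahm}
\sum_{n\in\N^k}\frac{q^{\frac12n^{T}An+B^{T}n+C}}{(q)_{n_1}\cdots(q)_{n_k}}
\qquad(A\text{ positive definite},\ A,B,C\text{ rational})
\end{equation}
are modular; here $\N=\{0,1,2,\dots\}$. Zagier \cite{Zag} solved it for $k=1$, and
Hakimoglu-Brown \cite{HB} recently gave the list for $k=2$. For general $k$,
Calegari, Garoufalidis and Zagier \cite{CGZ} proved a necessary condition on $A$.
We let $k$ be arbitrary and ask which functions appear, for the following larger
class of sums.

\begin{defn}
\label{multisum}
A \emph{multisum} is a non-empty finite sum of series
$$
\sum_{n\in\Z^k\cap\Omega}q^{E(n)}
\frac{(q)_{L_1(n)}\cdots(q)_{L_a(n)}}{(q)_{M_1(n)}\cdots(q)_{M_b(n)}}.
$$
Here $\Omega$ is a rational polyhedron containing an integer point, and the $L_i$
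and $M_i$ are rational affine forms that take values in $\N$ on $\Z^k\cap\Omega$.
The exponent $E$ is a rational polynomial of degree at most two, and for each $X$
only finitely many $n\in\Z^k\cap\Omega$ have $E(n)\le X$.
\end{defn}

Congruence conditions on $n$ may be imposed, since a change of variables removes
them. The left sides of \eqref{AG} and \eqref{Stanton} are multisums. So are the
Nahm sums \eqref{Nahm} and the usual fermionic forms with $q$-binomial
coefficients. It matters that the base is $q$. By Euler's expansion of
$1/(q^a;q^N)_\infty$, every partition product of modulus $N$ is trivially a multisum
in base $q^N$.

Call a set $S$ of positive integers \emph{symmetric} if, for some $N$, it consists
of the positive integers in a set of classes modulo $N$ that is closed under
negation. These are the sets which give modular products.

\begin{ques}
For which symmetric sets $S$ is $\prod_{n\in S}(1-q^n)^{-1}$ a multisum?
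\end{ques}

The set of all positive integers qualifies, since
$1/(q)_\infty=\sum_s q^s/(q)_s$. For $0<a<m/2$ put
$$
J_{a,m}=(q^a,q^{m-a},q^m;q^m)_\infty,\qquad
W_{a,m}=J_{a,m}\,(q^{m-2a},q^{m+2a};q^{2m})_\infty .
$$
These are the triple and quintuple products.

\begin{thm}
\label{main}
Let $S$ be a symmetric set which omits some positive integer, and let
$F=\prod_{n\in S}(1-q^n)^{-1}$. The following are equivalent.
\begin{enumerate}
\item $F$ is a multisum.
\item Either $F=J_{a,m}/(q)_\infty$ with $m/\gcd(a,m)$ odd, or
$F=W_{a,m}/(q)_\infty$ with $m$ even and $m/\gcd(a,m)$ prime to $3$.
\item $F$ is a power of $q$ times a character \eqref{Vir}.
\end{enumerate}
\end{thm}

The implication (3)$\Rightarrow$(1) is Welsh's theorem. Christe \cite{Chr} showed
that only triple and quintuple products occur among single characters, and Bytsko
and Fring \cite{BF} studied certain combinations of two characters. The new
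statement is (1)$\Rightarrow$(2), in which $F$ is not assumed to be related to any
character.

We now recall the facts about modular forms that are used later. Let
$e(x)=e^{2\pi ix}$, $q^x=e(x\tau)$, and
$\sigma=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

\begin{defn}
A \emph{form of weight} $w\in\frac12\Z$ is a non-zero holomorphic function $f$ on
the upper half-plane such that $f/\eta^{2w}$ is a modular function for a congruence
subgroup. For $\gamma\in\SL_2(\Z)$, let $\ord_\gamma f$ be the least exponent of
$q$ in the weight $w$ transform of $f$ by $\gamma$. We call $f$ a \emph{cusp form}
if $\ord_\gamma f>0$ for all $\gamma$.
\end{defn}

The function $\gamma\mapsto\ord_\gamma f$ extends to a locally constant function on
$K=\SL_2(\widehat\Z)=\prod_\ell\SL_2(\Z_\ell)$. The letter $\ell$ always denotes a
prime, and compact groups carry Haar measure of mass one. The valence formula reads
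\begin{equation}
\label{valence}
\int_K\ord_\gamma f\,d\gamma\le\frac w{12},
\end{equation}
with equality if and only if $f$ has no zeros in the upper half-plane.

Let $T$ be a multiset of $D$ classes modulo $N$, closed under negation. Let $B(x)$
be the function of period one which equals $x^2-x+1/6$ on $[0,1]$. Put
$$
f_T=q^h\prod_{t\in T}\ \prod_{n\ge1,\ n\equiv t\ (N)}(1-q^n),\qquad
h=\frac N4\sum_{t\in T}B(t/N).
$$
The next result collects the transformation laws of $\eta$ and of the Siegel
functions; see \cite[Ch.~2]{KL} and \cite{Yang}.

\begin{prop}
\label{siegel}
The function $f_T$ is a form without zeros, and its weight is half the multiplicity
of $0$ in $T$. If $\gamma\in K$ has first column $(u,v)$ and $d=\gcd(v,N)$, then
\begin{equation}
\label{order}
\ord_\gamma f_T=\frac{d^2}{4N}\sum_{t\in T}B(tu/d).
\end{equation}
If $0$ has multiplicity one and $z=q^{1/N}$, then
\begin{equation}
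\label{Sproduct}
f_T(-1/\tau)=\sqrt{-i\tau C_T/N}\;z^{D/24}\prod_{n\ge1}P(z^n),
\end{equation}
where
$$
P(z)=\prod_{t\in T}\bigl(1-e(t/N)z\bigr),\qquad
C_T=\prod_{t\in T,\ t\ne0}\bigl(1-e(t/N)\bigr).
$$
\end{prop}

Let $\mathcal S$ be the space of locally constant, compactly supported functions on
the finite adeles $\Q\otimes\widehat\Z$. Restricted to $\Q$, these are the periodic
functions that are supported on a lattice. For rational $\lambda>0$ and
$\Phi\in\mathcal S$ put
$$
\theta_{\lambda,\Phi}=\sum_{x\in\Q}\Phi(x)q^{\lambda x^2},\qquad
\theta'_{\lambda,\Phi}=\sum_{x\in\Q}x\,\Phi(x)q^{\lambda x^2}.
$$
When they are non-zero, these are forms of weights $1/2$ and $3/2$. Their
transformations are given by the Weil representation \cite{Gel,Weil}.

\begin{prop}
\label{weil}
For each $\lambda$ there is a smooth unitary projective action
$\Phi\mapsto\Phi^\gamma$ of $K$ on $\mathcal S$ with the following properties.
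\begin{enumerate}
\item Each $\gamma\in\SL_2(\Z)$ transforms $\theta_{\lambda,\Phi}$ and
$\theta'_{\lambda,\Phi}$ into non-zero multiples of $\theta_{\lambda,\Phi^\gamma}$
and $\theta'_{\lambda,\Phi^\gamma}$.
\item The action is a tensor product of actions of the groups $\SL_2(\Z_\ell)$ on
functions on $\Q_\ell$. Let $e_\ell$ be the standard character of $\Q_\ell$. Up to
scalars, $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ multiplies by
$e_\ell(b\lambda x^2)$, $\sigma$ is the Fourier transform for the pairing
$e_\ell(2\lambda xy)$, and the diagonal matrices act by the substitutions
$x\mapsto\omega x$, $\omega\in\Z_\ell^\times$.
\item Multiplying $\lambda$ by an $\ell$-adic unit $\omega$ changes the action at
$\ell$ by the automorphism of $\SL_2(\Z_\ell)$ given by conjugation with
$\diag(\omega,1)^{\pm1}$.
\item The action commutes with each substitution $\iota_\ell$, which changes the
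sign of the $\ell$-adic coordinate of $x$.
\end{enumerate}
\end{prop}

In particular, for even $\Phi\ne0$,
\begin{equation}
\label{thetaorder}
\ord_\gamma\theta_{\lambda,\Phi}=\min\{\lambda x^2:x\in\Q,\ \Phi^\gamma(x)\ne0\}.
\end{equation}
The same holds for $\theta'_{\lambda,\Phi}$ when $\Phi$ is odd.

Serre and Stark \cite[Theorem B]{SS} proved that the cusp forms of weight $1/2$ on
$\Gamma_1(4N)$ are spanned by series $\sum_n\psi(n)q^{tn^2}$, where $\psi$ is an
even Dirichlet character with an odd local component. Rescaling $\tau$ gives the
version we need.

\begin{prop}
\label{serrestark}
Every cusp form of weight $1/2$ is a finite sum
$\sum_\lambda\theta_{\lambda,\Phi_\lambda}$ over squarefree positive integers
$\lambda$. Each $\Phi_\lambda$ is a sum of even functions, each of which is odd
under some $\iota_\ell$. In particular $\Phi_\lambda^\gamma(0)=0$ for all $\gamma$.
\end{prop}

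\section{Multisums at roots of unity}

A multisum has positive terms for $0<q<1$. We show that its growth at $q=1$
controls its growth at every root of unity. For Nahm sums the factor $1/v^2$ below
is familiar from the asymptotic expansions of Garoufalidis and Zagier \cite{GZ}.

\begin{thm}
\label{growth}
Let $F$ be a multisum.
\begin{enumerate}
\item The limit
$c(F)=\lim_{\epsilon\to0^+}(6\epsilon/\pi^2)\log F(e^{-\epsilon})$ exists. If
$u/v$ is in lowest terms and $\tau=u/v+i\epsilon/2\pi$, then
$$
\limsup_{\epsilon\to0^+}\frac{6\epsilon}{\pi^2}\log|F|\le\frac{c(F)}{v^2}.
$$
\item Suppose that $F=\sum_iq^{\alpha_i}G_i$ is a finite sum, where the $\alpha_i$
are distinct rational numbers and the $G_i$ are forms of the same weight. Then
$\ord_\gamma G_i\ge-c(F)/24$ for all $i$ and $\gamma$. Equality holds for
$\gamma=\sigma$ and some $i$.
\end{enumerate}
\end{thm}

We call $c(F)$ the \emph{effective central charge} of $F$. For example
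$1/(q)_\infty$ has $c=1$, and \eqref{AG} and \eqref{Stanton} have $c=1-3/(2k+3)$.

We need two lemmas. Let $I(x)=-\int_0^x\log(1-e^{-s})\,ds$. This function is
bounded, increasing and concave on $[0,\infty)$.

\begin{lem}
\label{factorial}
For $q=e(u/v)e^{-\epsilon}$ and $\epsilon\to0^+$, uniformly in $n\in\N$,
$$
-\log|(q)_n|=\frac{I(v\epsilon n)}{v^2\epsilon}+O(\log(1/\epsilon)).
$$
\end{lem}

\begin{proof}
Fix $j$ modulo $v$. The function $s\mapsto\log|1-e(ju/v)e^{-s}|$ is integrable on
$(0,\infty)$. It is monotone if $j\equiv0$, and of bounded variation otherwise. So
the sum of its values at $s=i\epsilon$, over $1\le i\le n$ with $i\equiv j$, is
$(v\epsilon)^{-1}$ times its integral over $(0,n\epsilon)$, with an error
$O(\log(1/\epsilon))$. The sum of these $v$ functions is $\log(1-e^{-vs})$.
\end{proof}

\begin{lem}
\label{quadratic}
Let $E=E_2+E_1+E_0$ be a rational polynomial, with $E_i$ homogeneous of degree $i$,
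which tends to infinity on $\N^k$. Then $E_2\ge0$ on the orthant $x\ge0$. For each
$\rho>0$ there are $\delta>0$ and $C$ such that on this orthant
$$
E(x)\ge(1-\rho)E_2(x)+\delta|x|-C .
$$
\end{lem}

\begin{proof}
Restricting $E$ to rational rays shows that $E_2\ge0$, and that $E_1>0$ at the
rational zeros $x\ne0$ of $E_2$ in the orthant. Let $x\ne0$ be any zero of $E_2$ in
the orthant, and consider the smallest face containing $x$. The partial derivatives
of $E_2$ along this face vanish at $x$. These rational linear equations cut out a
rational cone in the face, on which $E_2=0$. So $x$ is a positive combination of
rational zeros, and $E_1(x)>0$.

By compactness, on the part of the orthant where $|x|=1$, we have $E_1\ge\delta>0$
near the zeros of $E_2$, and $E_2$ is bounded away from zero elsewhere. Thus
$\rho E_2+E_1-\delta|x|$ is bounded below on the orthant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
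The integer points of a rational polyhedron form a finite disjoint union of sets
$n_0+\N n_1+\cdots+\N n_j$ with $n_1,\dots,n_j$ linearly independent \cite{EiS}.
So $F$ is a finite sum of series as in Definition~\ref{multisum} that run over sets
$\N^k$, and whose affine forms have non-negative coefficients. All terms are
positive for $0<q<1$, so it suffices to prove (1) for one such series.

Let $L_i^0$ and $M_i^0$ be the linear parts of $L_i$ and $M_i$. Put
$$
V(x)=\sum_iI(M_i^0(x))-\sum_iI(L_i^0(x)),\qquad
\Lambda_\rho=\sup_{x\ge0}\bigl(V(x)-(1-\rho)E_2(x)\bigr).
$$
Since $V$ is bounded, $E_2$ is bounded on the near-maximizers for $\rho\le1/2$.
Hence $\Lambda_\rho\to\Lambda_0$ as $\rho\to0^+$.

By concavity, a shift by $O(\epsilon)$ in the argument of $I$ changes its value by
$O(\epsilon\log(1/\epsilon))$. So by Lemma~\ref{factorial} the $n$th term has
absolute value
$$
\exp\left(-\epsilon E(n)+\frac{V(v\epsilon n)}{v^2\epsilon}
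+O(\log(1/\epsilon))\right).
$$
Now $\epsilon E_2(n)=E_2(v\epsilon n)/(v^2\epsilon)$, and Lemma~\ref{quadratic}
gives
$$
|F|\le\epsilon^{-O(1)}e^{\Lambda_\rho/(v^2\epsilon)}
\sum_{n\in\N^k}e^{-\epsilon\delta|n|}
=\epsilon^{-O(1)}e^{\Lambda_\rho/(v^2\epsilon)} .
$$
For $v=1$ and fixed $x\ge0$, the single term $n=\lfloor x/\epsilon\rfloor$ gives
$$
\liminf_{\epsilon\to0^+}\epsilon\log F(e^{-\epsilon})\ge V(x)-E_2(x).
$$
This proves (1), with $c(F)=6\Lambda_0/\pi^2$.

For (2), by local constancy we may suppose that $\gamma\in\SL_2(\Z)$ has first
column $(u,v)$ with $v>0$. Let $o=\min_i\ord_\gamma G_i$, and let $w$ be the weight.
At $\tau=u/v+i\epsilon/2\pi$ the point $\gamma^{-1}\tau$ has constant real part and
imaginary part $2\pi/(v^2\epsilon)$. Therefore
$$
F=\epsilon^{-w}e^{-4\pi^2o/(v^2\epsilon)}
\Bigl(\sum_iA_ie^{-\alpha_i\epsilon}+O(e^{-\delta/\epsilon})\Bigr)
$$
for some $\delta>0$ and constants $A_i$, not all zero. The $\alpha_i$ are distinct,
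so the inner sum vanishes only to finite order at $\epsilon=0$. Thus
$(6\epsilon/\pi^2)\log|F|\to-24o/v^2$, and (2) follows from (1).
\end{proof}

\section{Sums of products}

The theorem of this section says that the shape of the right side of
\eqref{Stanton} is forced.

\begin{thm}
\label{sums}
Let $F$ be a multisum with $c(F)<1$. Suppose that $F=\sum_iq^{\alpha_i}G_i$ is a
finite sum, where the $\alpha_i$ are distinct rational numbers and the $G_i$ are
forms of weight $0$. Then
$$
c(F)=1-\frac6n
$$
for an integer $n$ with at least two distinct prime factors. Each $G_i$ is a linear
combination of characters $\chi^{p,p'}_{r,s}$ with $pp'\le n$. Every such $n$
occurs.
\end{thm}

The coefficients of a Nahm sum are integers. So if it is modular for a subgroup of
finite index, then it is modular for a congruence subgroup, by the unbounded
denominators theorem \cite{CDT}. It also has $c>0$, because $I(x)/x\to\infty$ as
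$x\to0^+$. This gives a result on Nahm's problem in every rank.

\begin{cor}
\label{nahmcor}
A modular Nahm sum with $c<1$ is a linear combination of Virasoro minimal
characters, and
$$
c\in\left\{\tfrac25,\tfrac12,\tfrac47,\tfrac35,\tfrac23,\tfrac7{10},\dots\right\}.
$$
In particular no modular Nahm sum has a smaller effective central charge than the
Rogers-Ramanujan sums.
\end{cor}

The idea of applying the Serre-Stark theorem to characters with $c\le1$ is due to
Kiritsis \cite{Kir}. Theorem~\ref{growth} is what makes it available for multisums.
We also need the least order of a cusp form. The decomposition into new parts in the
next proof comes from Skoruppa's thesis \cite{Sko}; we prove what we use.

\begin{prop}
\label{least}
Let $f$ be a cusp form of weight $1/2$. Then $\min_\gamma\ord_\gamma f=1/(4n)$ for
an integer $n$ with at least two distinct prime factors, and $f/\eta$ is a linear
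combination of characters $\chi^{p,p'}_{r,s}$ with $pp'\le n$.
\end{prop}

\begin{proof}
Let $\Theta_n$ be the space of functions $\phi$ on $\Z/2n$, and attach to $\phi$ the
series $\sum_{j\in\Z}\phi(j)q^{j^2/4n}$. This identifies $\Theta_n$ with a
$K$-stable subspace of $\mathcal S$, where $\lambda$ is the squarefree part of $n$.
For fixed $\lambda$ these subspaces exhaust $\mathcal S$. If $\ell^2\mid n$, then
$\Theta_{n/\ell^2}$ consists of those $\phi\in\Theta_n$ which are supported on
multiples of $\ell$ and have period $2n/\ell$. Let $\Theta_n^*$ be the orthogonal
complement in $\Theta_n$ of all these subspaces.

We claim that each non-zero $\phi\in\Theta_n^*$ has $\phi^\gamma(1)\ne0$ for some
$\gamma$. It suffices to show that the translates under $K$ of the point mass at $1$
span a space containing $\Theta_n^*$. Both spaces are tensor products over the prime
power factors $\Z/\ell^k$ of $\Z/2n$, so we work in one factor. Let $Y$ be the
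orthogonal complement of the translates there. It is stable under $\SL_2(\Z_\ell)$.
The diagonal matrices show that the functions in $Y$ vanish on units, and then
$\sigma$ shows that they have period $\ell^{k-1}$. If $\ell^2\mid n$, they therefore
come from $\Theta_{n/\ell^2}$. Otherwise $k=1$ or $\ell^k=4$. If $k=1$, then $Y=0$.
If $\ell^k=4$, then $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$
changes the sign of the value at $2$ and not of the value at $0$, so again $Y=0$.
This proves the claim.

By Proposition~\ref{serrestark}, $f$ is the sum of the series attached to finitely
many non-zero $\phi_n\in\Theta_n^*$. The $\iota_\ell$ preserve each $\Theta_n^*$. So
after projecting we may assume that each $\phi_n$ is a sum of even functions in
$\Theta_n$, each odd under some $\iota_\ell$. Then $\phi_n^\gamma(0)=0$ for all
$\gamma$. Let $n_0$ be the largest index present. No transform of $f$ has an exponent
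below $1/(4n_0)$, and only $\phi_{n_0}$ can contribute this exponent. By the claim,
$\min_\gamma\ord_\gamma f=1/(4n_0)$.

Finally let $\phi\in\Theta_n$ be non-zero, even, and odd under $\iota_\ell$. Write
$n=pp'$, where $p$ is the power of $\ell$ in $n$. Every class modulo $2n$ has the
form $p'r-ps$, and $\iota_\ell$ sends it to $-(p'r+ps)$. If $p=1$ or $p'=1$ this map
is $\pm1$, which is impossible. So $p,p'>1$, and the series of $\phi$ is a linear
combination of the sums in \eqref{Vir} with $r,s\in\Z$. Such a sum is odd in $r$ and
in $s$, with periods $2p$ and $2p'$. Hence it is zero, or $\pm\eta$ times a
character.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sums}]
By Theorem~\ref{growth},
$$
\min_{i,\gamma}\ord_\gamma(\eta G_i)=\frac{1-c(F)}{24}>0 .
$$
So each $\eta G_i$ is a cusp form of weight $1/2$, and Proposition~\ref{least}
applies. Let $n$ be the largest of the integers which it provides. Then
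$(1-c(F))/24=1/(4n)$. For the last assertion, $\chi^{p,p'}_{r,s}$ is a multisum by
\cite[\S1.4]{Wel}, and its effective central charge is $1-6/(pp')$, see
\cite[\S1]{BF}.
\end{proof}

\section{Products which are cusp forms}

Theorem~\ref{sums} allows arbitrary linear combinations of characters. To answer
our question we must decide which combinations are products. The result is a
converse to Euler's pentagonal number theorem.

\begin{thm}
\label{cusp}
Let $T$ be a set of classes modulo $N$, closed under negation. Then $f_T$ is a cusp
form if and only if $q^{-h}f_T$ is
\begin{enumerate}
\item $J_{a,m}$ with $m/\gcd(a,m)$ odd, or
\item $W_{a,m}$ with $m/\gcd(a,m)$ prime to $3$.
\end{enumerate}
\end{thm}

For eta quotients of weight $1/2$ a complete list is due to Mersmann; see
\cite{Bha}, and also \cite{LO}. Theorem~\ref{cusp} concerns arbitrary symmetric
sets of residues.

The plan is to compare two expansions of $f_T(-1/\tau)$. One is the product
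\eqref{Sproduct}, and the other is a theta series. If the theta series starts at
index $U$, then $P$ becomes a polynomial of degree $24U^2$ in a suitable variable.
We show that $U=1$, and then solve for $P$.

Until the proof of Theorem~\ref{cusp}, assume that $f=f_T$ is a cusp form and that
$N$ is the least period of $T$. By \eqref{valence} the weight is positive. So
$0\in T$ and the weight is $1/2$.

\begin{prop}
\label{oneclass}
We have $f=\theta_{\lambda,\Phi}$ for a single $\lambda$ and an even $\Phi$.
\end{prop}

\begin{proof}
Write $f$ as a sum of non-zero series $\theta_{\lambda,\Phi_\lambda}$, as in
Proposition~\ref{serrestark}. At every $\gamma$ their exponents are positive and lie
in different classes modulo rational squares, so they cannot cancel. Thus
$\ord_\gamma\theta_{\lambda,\Phi_\lambda}\ge\ord_\gamma f$. By \eqref{valence} the
left side has mean at most $1/24$, and the right side has mean exactly $1/24$. So
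equality holds for all $\gamma$. The number $\ord_\gamma f$ lies in only one square
class, so there is only one $\lambda$.
\end{proof}

We may therefore write
$$
f=\frac12\sum_{j\in\Z}\phi(j)q^{\kappa j^2},
$$
where $\kappa>0$ is rational and $\phi$ is even, periodic and integer valued. Let
$M$ be the least period of $\phi$, and put
$$
\hat\phi(s)=\sum_{j=0}^{M-1}\phi(j)e(js/M),\qquad
\Sigma=\{s\ge1:\hat\phi(s)\ne0\},\qquad U=\min\Sigma .
$$
Since $M$ is the least period, $\gcd\Sigma=1$. Since $\hat\phi(s)$ is a Galois
conjugate of $\hat\phi(\gcd(s,M))$, we have $U\mid M$.

Put $\Delta=4\kappa M^2/N$. Poisson summation gives
$$
f(-1/\tau)=\frac1{2M}\sqrt{\frac{-i\tau}{2\kappa}}\,
\sum_{s\in\Z}\hat\phi(s)z^{s^2/\Delta}.
$$
Comparing with \eqref{Sproduct}, we find that $\hat\phi(0)=0$,
\begin{equation}
\label{lead}
\Delta D=24U^2,\qquad \hat\phi(U)^2=\Delta C_T/2,
\end{equation}
and
\begin{equation}
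\label{gdef}
g(z):=\prod_{n\ge1}P(z^n)
=\sum_{s\in\Sigma}\frac{\hat\phi(s)}{\hat\phi(U)}\,z^{(s^2-U^2)/\Delta}.
\end{equation}
By M\"obius inversion,
\begin{equation}
\label{mobius}
P=gR,\qquad R(z)=\prod_{n\ge2}g(z^n)^{\mu(n)}.
\end{equation}
As $N$ is the least period of $T$, the polynomial $P$ is not a polynomial in $z^k$
for any $k>1$. So the exponents of $z$ in $P$, and also those in $g$, have greatest
common divisor one. It follows that $\Delta=\gcd\{s^2-U^2:s\in\Sigma\}$ is an
integer. Because $\gcd\Sigma=1$, it is prime to $U$.

Suppose that a prime $\ell$ divides $U$. Let $X_\ell$ be the number of elements of
$T$ whose order in $\Z/N$ is a power of $\ell$, including $0$. We bound $X_\ell$
from below and from above.

\begin{prop}
\label{lower}
Let $\ell^k\mid U$ with $k\ge1$. Then $X_\ell\ge\ell^{2k}$ if $\ell$ is odd, and
$X_2\ge2^{2k+1}$ if $\ell=2$.
\end{prop}

\begin{proof}
Let $n=M/U$, and let $\mathrm{Cyc}_j$ be the $j$th cyclotomic polynomial. For
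$1\le i\le k$ we have $\hat\phi(U/\ell^i)=0$. So the integer polynomial
$\sum_{j=0}^{M-1}\phi(j)x^j$ is divisible in $\Z[x]$ by
$\prod_{i=1}^k\mathrm{Cyc}_{n\ell^i}(x)$. Each of these $k$ factors is congruent
modulo $\ell$ to a positive power of $\mathrm{Cyc}_n(x)$. Setting $x=e(1/n)$ shows
that $\ell^k$ divides the algebraic integer $\hat\phi(U)$.

Extend the $\ell$-adic valuation $\val_\ell$ to the algebraic numbers. Since
$\ell\nmid\Delta$, \eqref{lead} gives $\val_\ell C_T\ge2k+\val_\ell2$. For $t\ne0$,
the factor $1-e(t/N)$ has valuation $1/(\ell^i-\ell^{i-1})$ if $t$ has order
$\ell^i$, and valuation zero if its order is not a power of $\ell$. There are at
most $\ell^i-\ell^{i-1}$ classes of order $\ell^i$. So each order contributes at
most one, and smaller orders contribute more per element. Hence
$\val_\ell C_T\ge j$ forces $X_\ell\ge\ell^j$.
\end{proof}

The upper bound uses the valence formula for an auxiliary theta series. Let
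$K'$ be the product of the groups $\SL_2(\Z_{\ell'})$ over the primes
$\ell'\ne\ell$. Put $\ell^*=\ell$ if $\ell$ is odd, and $\ell^*=8$ if $\ell=2$.

\begin{lem}
\label{aux}
Let $\Psi$ be a non-zero, locally constant, compactly supported function on the
finite adeles away from $\ell$. Let $x_1\in\Q$ satisfy
$\val_\ell(\lambda x_1^2)=-\nu$. For $\gamma'\in K'$ put
$$
o(\gamma')=\min\{\lambda x^2:x\in\Q,\ \val_\ell x=\val_\ell x_1,\
\Psi^{\gamma'}(x)\ne0\}.
$$
Then
$$
\int_{K'}o(\gamma')\,d\gamma'\le\frac{\ell^*}{8\ell^\nu}.
$$
\end{lem}

\begin{proof}
By Proposition~\ref{weil}(3), multiplying $\lambda$ by a power of $\ell$ multiplies
the integral by the same power. So we may assume that $\ell^\nu=\ell^*$.

Let $Z$ be the group $x_1\Z_\ell/\ell x_1\Z_\ell$ if $\ell$ is odd, and
$x_1\Z_2/4x_1\Z_2$ if $\ell=2$. In each case the two lattices are dual for the
pairing $e_\ell(2\lambda xy)$, and $\lambda x^2$ is integral on the smaller one. So
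the functions on $Z$ form an $\SL_2(\Z_\ell)$-stable space, and so do the odd
functions. An odd function on $Z$ is supported where $\val_\ell x=\val_\ell x_1$.

Take a non-zero odd function $\psi$ on $Z$. For $\gamma=(\gamma_\ell,\gamma')\in K$,
each rational $x$ in the support of $(\psi\otimes\Psi)^\gamma$ then satisfies
$\lambda x^2\ge o(\gamma')$. The same is true of the even and odd parts of this
function. At least one of the two parts of $\psi\otimes\Psi$ is non-zero. It yields
a form of weight $1/2$ or $3/2$ whose order at $\gamma$ is at least $o(\gamma')$.
Now \eqref{valence} bounds the integral by $1/8$.
\end{proof}

\begin{prop}
\label{upper}
If $\ell\mid U$, then $X_\ell<3\ell^*$.
\end{prop}

\begin{proof}
Write $N=\ell^\nu N'$ with $\ell\nmid N'$. Let $T'$ be the multiset obtained by
reducing $T$ modulo $N'$. The form $f_{T'}$ has weight $X_\ell/2$. By \eqref{order}
its order at $\gamma=(\gamma_\ell,\gamma')$ depends only on $\gamma'$; call it
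$o'(\gamma')$. It has no zeros, so
\begin{equation}
\label{mean}
\int_{K'}o'(\gamma')\,d\gamma'=X_\ell/24 .
\end{equation}
Again by \eqref{order}, if the lower left entry of $\gamma_\ell$ is a unit, then
\begin{equation}
\label{reduce}
\ord_\gamma f=\ell^{-\nu}o'(\gamma').
\end{equation}

Write $f=\theta_{\lambda,\Phi}$, and choose $s\in\Sigma$ prime to $\ell$. The
exponent $s^2/(\Delta N)$ occurs in the transform of $f$ by $\sigma$. So it equals
$\lambda x_1^2$ for a rational $x_1$ with $\Phi^\sigma(x_1)\ne0$. Since
$\ell\nmid\Delta$, we have $\val_\ell(\lambda x_1^2)=-\nu$. Let $\Psi$ be the
function obtained from $\Phi^{(\sigma,1)}$ by fixing the $\ell$-adic coordinate to
be $x_1$. Its transform by $\sigma$ does not vanish at $x_1$, so $\Psi\ne0$. Define
$o$ as in Lemma~\ref{aux}.

Fix $\gamma'$, and let $x$ attain the minimum in $o(\gamma')$. Then
$\Phi^{(\sigma,\gamma')}$ is non-zero at the adele which is $x_1$ at $\ell$ and $x$
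elsewhere. Since $x/x_1\in\Z_\ell^\times$, there is a diagonal matrix
$\delta\in\SL_2(\Z_\ell)$ with $\Phi^{(\sigma\delta,\gamma')}(x)\ne0$. The lower
left entry of $\sigma\delta$ is a unit. So \eqref{thetaorder} and \eqref{reduce}
give
$$
\ell^{-\nu}o'(\gamma')\le o(\gamma').
$$
At $\gamma'=\sigma$ the left side is $U^2/(\Delta N)$. Its valuation is greater than
$-\nu$, while the right side has valuation $-\nu$. So the inequality is strict
there, and hence on an open set. Integrating, and using \eqref{mean} and
Lemma~\ref{aux}, we obtain $X_\ell/24<\ell^*/8$.
\end{proof}

For odd $\ell$ the last two propositions give $\ell^2<3\ell$, which is false. For
$\ell=2$ they give $2^{2k+1}<24$, so $k=1$. Therefore $U=1$ or $U=2$.

The rest is a finite calculation. Put $y=z^{1/\Delta}$, and let $g_j$, $P_j$, $R_j$
be the coefficients of $y^j$ in $g$, $P$, $R$. By \eqref{lead}, $P$ has degree
$24U^2$ in $y$. Since $T=-T$ and $0\in T$,
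\begin{equation}
\label{palin}
P_{24U^2-j}=-P_j .
\end{equation}
By \eqref{mobius}, each exponent in $R$ is a sum of numbers $nj$ with $n\ge2$ and
$g_j\ne0$.

\begin{prop}
\label{nottwo}
We have $U=1$.
\end{prop}

\begin{proof}
Suppose that $U=2$. Then $P_{96-j}=-P_j$, and the exponents of $g$ below $96$ are
among
$$
0,\ 5,\ 12,\ 21,\ 32,\ 45,\ 60,\ 77 .
$$

First let $g_5\ne0$. The exponents of $R$ up to $54$ are among $0$, the multiples of
$5$ from $10$ on, and
$$
24,\ 34,\ 36,\ 39,\ 42,\ 44,\ 46,\ 48,\ 49,\ 51,\ 52,\ 54 .
$$
Hence $P_{43}=0$ and $P_{53}=g_5R_{48}=g_5g_{12}^2$. So $g_{12}=0$, and only $42$
and $52$ remain in the last list. Now $P_{44}=P_{54}=0$. From
$$
R_{10}=-g_5,\quad R_{20}=g_5^2,\quad R_{42}=-g_{21},\quad R_{52}=2g_5g_{21}
$$
we get
$$
0=P_{42}=-g_{21}-g_5g_{32},\qquad 0=P_{52}=g_5(2g_{21}+g_5g_{32}).
$$
Thus $g_{21}=g_{32}=0$. Every exponent of $g$ below $96$ is now $77$ or a multiple
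of $5$, so $P_{91}=0$. This contradicts $P_5=g_5\ne0$.

Next let $g_5=0$. The exponents of $R$ up to $75$ are among
$$
0,\ 24,\ 36,\ 42,\ 48,\ 60,\ 63,\ 64,\ 66,\ 72,
$$
and $R_{42}=R_{63}=-g_{21}$. Hence
$$
P_{21}=g_{21},\qquad P_{42}=-g_{21},\qquad P_{54}=P_{75}=-g_{12}g_{21}.
$$
By \eqref{palin}, $g_{12}g_{21}$ equals both $g_{21}$ and $-g_{21}$. So $g_{21}=0$.
Then $P_{45}=g_{45}$ and $P_{51}=0$, so $g_{45}=0$. Now $P$ has no odd exponent below
$77$, and by \eqref{palin} it has none at all. Then neither has $g$. This is
impossible, because $\Sigma$ contains an odd number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cusp}]
Let $f_T$ be a cusp form. Since $U=1$, we have
$g=1+\alpha y^3+\beta y^8+O(y^{15})$ for some $\alpha$ and $\beta$. By
\eqref{mobius},
$$
\begin{aligned}
R&=1-\alpha y^6-\alpha y^9+\alpha^2y^{12}+O(y^{15}),\\
P&=1+\alpha y^3-\alpha y^6+\beta y^8-(\alpha+\alpha^2)y^9
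-\alpha\beta y^{14}+O(y^{15}).
\end{aligned}
$$
The relation $P_{24-j}=-P_j$ determines the rest of $P$, and $P_{14}=-P_{10}$ gives
$\alpha\beta=0$. Recall that $\Delta$ is the greatest common divisor of the
exponents of $y$ in $P$.

If $\alpha=\beta=0$, then $P=1-z$ and $T=\{0\}$. The product is
$(q^N;q^N)_\infty=J_{N,3N}$.

If $\beta\ne0$, then $\Delta=8$ and $D=3$. So $T=\{0,\pm a\}$ with $0<a<N/2$, and
the product is $J_{a,N}$.

If $\alpha\ne0$, then $\Delta=3$ and
$$
\begin{aligned}
P&=1+\alpha z-\alpha z^2-(\alpha+\alpha^2)z^3+(\alpha+\alpha^2)z^5
+\alpha z^6-\alpha z^7-z^8\\
&=(1-z^2)(1-\alpha z^2+z^4)(1+\alpha z+z^2).
\end{aligned}
$$
With $\alpha=\xi^2+\xi^{-2}$, the roots are $\pm1$, $\pm\xi^{\pm1}$ and
$-\xi^{\pm2}$. They are distinct $N$th roots of unity. So $N=2m$ and
\begin{equation}
\label{quintT}
T=\{0,\ m,\ \pm a,\ m\pm a,\ m\pm2a\},
\end{equation}
where we may take $0<a<m/2$. The product is $W_{a,m}$.

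It remains to see which $J_{a,m}$ and $W_{a,m}$ give cusp forms. In \eqref{order},
$u/d$ runs over all fractions $x/N$ modulo $1$. For $T=\{0,\pm a\}$ and $N=m$,
$$
\sum_{t\in T}B(tx/m)=2\left(\|ax/m\|-\tfrac12\right)^2,
$$
where $\|\cdot\|$ is the distance to the nearest integer. This is positive for all
$x$ exactly when $m/\gcd(a,m)$ is odd. For \eqref{quintT}, using
$B(\xi)+B(\xi+\frac12)=\frac12B(2\xi)$,
\begin{equation}
\label{quintord}
\sum_{t\in T}B(tx/2m)=
\begin{cases}
12\left(\|ax/2m\|-\frac13\right)^2&\text{if $x$ is even},\\[3pt]
3\left(\|ax/m\|-\frac16\right)^2&\text{if $x$ is odd}.
\end{cases}
\end{equation}
This is positive for all $x$ exactly when $3\nmid m/\gcd(a,m)$.
\end{proof}

\section{Single products}

We can now answer the question of \S2.

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (1). Let $T$ be the set of the $D\ge1$ classes modulo $N$ that are missing
from $S$. Then $F=q^{1/24-h}f_T/\eta$. By Theorem~\ref{growth}(2) and \eqref{order},
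\begin{equation}
\label{final}
\ord_\gamma f_T\ge\ord_\sigma f_T=\frac D{24N}>0\qquad\text{for all }\gamma .
\end{equation}
So $f_T$ is a cusp form, and Theorem~\ref{cusp} applies. We must still exclude
$W_{a,m}$ with $m$ odd. In that case $D/(24N)=1/(6m)$. But if $\gamma$ has first
column $(1,2)$, then \eqref{order} and \eqref{quintord} with $x=m$ give
$\ord_\gamma f_T=1/(24m)$. This contradicts \eqref{final}, so (2) holds.

Assume (2). By the triple and quintuple product identities, see
\cite[\S1.1]{Wel}, up to powers of $q$ we have
$$
\chi^{2r,p'}_{r,s}=\frac{J_{rs,\,rp'}}{(q)_\infty}\quad(s<p'/2),\qquad
\chi^{3r,p'}_{r,s}=\frac{W_{rs,\,2rp'}}{(q)_\infty}.
$$
For $J_{a,m}$, let $r$ be the largest power of $2$ dividing $m$, and put $p'=m/r$.
For $W_{a,m}$, let $r$ be the largest power of $3$ dividing $m$, and put
$p'=m/(2r)$. In both cases the conditions in (2) show that $s=a/r$ is an integer and
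that the indices are admissible. So (3) holds.

Finally, (3) implies (1) by Welsh's theorem \cite[\S1.4]{Wel}. It expresses every
character as a finite sum of fundamental fermionic forms, and each of these is a
multisum.
\end{proof}

In particular the second base in Bressoud's identities cannot in general be avoided.

\begin{cor}
Let $1\le r\le k$. The product in \eqref{Bress} is a multisum if and only if
$(2k+2)/\gcd(k+1-r,2k+2)$ is odd.
\end{cor}

\begin{proof}
The product is $J_{k+1-r,\,2k+2}/(q)_\infty$. If it is a multisum, then
\eqref{final} and the last part of the proof of Theorem~\ref{cusp} give the
condition. The converse is in Theorem~\ref{main}.
\end{proof}

\section{Remarks}

The effective central charge of a partition product is the density of $S$. The three
symmetric Kanade-Russell products modulo $9$, whose identities were recently proved
in \cite{Miz,Xia}, have density $4/9$. This is not of the form $1-6/n$. So every
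sign-free sum side for them must leave the base $q$, as the known ones do.

The implication (1)$\Rightarrow$(2) of Theorem~\ref{main} still holds if we only
assume that $F$ times a non-zero rational function of $q$ is a multisum. Such a
factor does not affect the limits in Theorem~\ref{growth}. Thus nothing new comes
from adding or removing finitely many parts.

Nahm, Recknagel and Terhoeven \cite{NRT} expected the effective central charges of
rational conformal field theories to form a closed, well-ordered set. They
conjectured that this set consists of the rational values of certain positive
dilogarithm sums. Theorem~\ref{sums} shows that, below $1$, the values which come
from modular multisums of weight $0$ are exactly those of the minimal models. It
says nothing about dilogarithm sums which do not come from a modular series.

We have not treated the following cases:
\begin{enumerate}
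\item sets of residues that are not closed under negation,
\item products in which a part may have several colors,
\item products $f_T$ that are holomorphic at all cusps but are not cusp forms.
\end{enumerate}
In (2), Theorem~\ref{sums} still applies to products of weight $0$ with $c<1$, but
$P$ is no longer a polynomial. Case (3) contains the remaining products of
Bressoud, and there the proof of Proposition~\ref{oneclass} fails because constant
terms can cancel.

\end{document}
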